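\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\nat}{\mathbf{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Lip}{\mathrm{Lip}}

\title[A short proof of uniform congruence counting]{A short proof of uniform congruence counting for Schottky semigroups in $\SL_2(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G\subset\SL_2(\Z)$ be a Schottky semigroup or a continued fractions semigroup whose limit set has dimension $\delta$. We give a short proof of the congruence counting theorem of Magee, Oh and Winter, in the form
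$$\#(\G(q)\cap B_R)=c_\G\frac{R^{2\delta}}{\#\SL_2(\Z/q\Z)}+O(R^{2\delta-\e})$$
for all $q$ coprime to a fixed integer, with an error term independent of $q$. Both of the transfer operator bounds that are needed come from one variance identity. The expansion theorem of Bourgain and Varj\'u is the only deep input, and no estimate of Dolgopyat type is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Fix $k\ge2$ and pairwise disjoint compact intervals $I_1,J_1,\dots,I_k,J_k\subset\R$. Suppose that $g_1,\dots,g_k\in\SL_2(\Z)$ and that the M\"obius map $g_j$ carries $(\R\cup\{\infty\})\setminus J_j$ onto the interior of $I_j$. By a \emph{Schottky semigroup} we mean the semigroup $\G$ generated by a set $S$ with
$$\{g_1,\dots,g_k\}\subset S\subset\{g_1^{\pm1},\dots,g_k^{\pm1}\}.$$
Schottky groups are included. Write $\G(q)$ for the set of elements of $\G$ congruent to the identity $e$ modulo $q$, and put $\G_q=\SL_2(\Z/q\Z)$. Let $\|\cdot\|$ be the Frobenius norm and $B_R=\{g\in\SL_2(\R):\|g\|<R\}$. The orbit of the point $o=i$ in the upper half plane $\HH$ accumulates on the limit set $K\subset\R$, whose Hausdorff dimension is denoted by $\delta$.

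The purpose of this paper is to give a simple proof of the following theorem. A version with weights and arbitrary residue classes is Theorem \ref{thm:refined}.

\begin{thm}\label{thm:main}
For every Schottky semigroup $\G\subset\SL_2(\Z)$ there are $Q_0\in\nat$, $c_\G>0$ and $\e>0$ such that
$$\#(\G(q)\cap B_R)=c_\G\frac{R^{2\delta}}{\#\G_q}+O(R^{2\delta-\e})$$
whenever $R\ge1$ and $(q,Q_0)=1$. The implied constant depends only on $\G$.
\end{thm}

\noindent{\bf Remark}
\begin{enumerate}
\item With the error term $O(q^CR^{2\delta-\e})$, this is the main theorem of Magee, Oh and Winter \cite{MOW}. It was preceded by results for groups due to Gamburd \cite{GAM}, Bourgain--Gamburd--Sarnak \cite{BGS} and Oh--Winter \cite{OW}. Sarkar \cite{SAR} extended it to higher dimensions along the original lines.

\item The proof in \cite{MOW} has three parts. Lalley's renewal method \cite{LAL} moves the count to the boundary. High frequencies are treated with the Dolgopyat operators of \cite{DOLG,NAUD}. Bounded frequencies are treated by the decoupling argument in the appendix by Bourgain, Kontorovich and Magee, which combines expansion with a decomposition into new subspaces and lower bounds for the dimensions of representations of $\G_q$.

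\item For Schottky groups, two of these parts have since been shortened. Magee and Naud \cite{MN} derived the high frequency bound from the Fourier decay theorem of Bourgain and Dyatlov \cite{BD}, which rests on discretized sum-product estimates. Starting from that bound, Soares \cite{SOA} reached all nonzero frequencies by a tensor power argument, and obtained uniform resonance free strips from expansion without dimension bounds.

\item We use none of the spectral estimates in these works, even for $q=1$. Apart from textbook facts, we quote two results: the regularity of Hausdorff measure on $K$ (Theorem \ref{thm:bowen}), and the theorem of Bourgain and Varj\'u (Theorem \ref{thm:BV}), which \cite{MOW} also takes as given.
\end{enumerate}

The second family treated in \cite{MOW} comes from the work of Bourgain and Kontorovich \cite{BK} on Zaremba's conjecture. Given a finite set $\A\subset\nat$ with $\#\A\ge2$, the \emph{continued fractions semigroup} $\G_\A$ is generated by
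$$S=\{M_jM_{j'}:j,j'\in\A\},\qquad M_j=\begin{pmatrix}0&1\\1&j\end{pmatrix}.$$
We treat it at the same time.

\begin{thm}\label{thm:cf}
The conclusion of Theorem \ref{thm:main} holds for $\G=\G_\A$.
\end{thm}

\noindent{\bf Overview of the proofs.}
The generators $a\in S$ are the inverse branches of an expanding map on a union $D$ of complex discs. We write $a\to z$ when the branch $a$ is available at $z\in D$. Section \ref{sec:dynamics} provides probabilities $p_a(z)$ for these branches and a stationary probability measure $\mu$ on $K$. Let $\pi$ be the left regular representation on $\ell^2(\G_q)$, viewed as a representation of $\SL_2(\Z)$. For $F:D\to\ell^2(\G_q)$ and $s=\sigma+it$ put
\begin{equation}\label{eq:L}
L_sF(z)=\sum_{a\to z}p_a(z)\,|a'(z)|^{s-\delta}\,\pi(a)^{-1}F(az).
\end{equation}
Let $\Pi F$ be the constant function on $D$ whose value is the orthogonal projection of $\int F\,d\mu$ onto the constants in $\ell^2(\G_q)$. The counting theorems follow from two bounds for these operators on Lipschitz functions.

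\begin{thm}[Bounds for congruence transfer operators]\label{thm:transfer}\leavevmode
\begin{enumerate}
\item For each $t_0>0$ there are $\e>0$, $\rho<1$ and $C$ such that, for all $q$ and all $m\ge0$,
$$\|L_s^m\|_{\Lip}\le C|s|^2\rho^m\qquad\text{if }|\sigma-\delta|\le\e\text{ and }|t|\ge t_0.$$
\item There are $Q_0\in\nat$, $\rho<1$ and $C$ such that, for all $m\ge0$,
$$\|L_\delta^m-\Pi\|_{\Lip}\le C\rho^m\qquad\text{if }(q,Q_0)=1.$$
\end{enumerate}
\end{thm}

For $\sigma=\delta$, the vector $H(x)=L_s^nF(x)$ is an average over the branches of length $n$, and the loss of squared $L^2(\mu)$ norm from $F$ to $H$ is exactly the mean variance of this average. If the loss is small, then the typical term is close to $H(x)$. We compare this information at two points $x$ and $y$. When $t\ne0$, we find that $H(y)$ is close to two different rotations of $H(x)$, so $H$ is small. When $t=0$, we find that $H$ is close to an almost invariant vector, so $H-\Pi H$ is small by expansion. In both cases the errors are controlled by an averaged Lipschitz seminorm at scale $(1+|t|)^{-1}$. This gives a contraction after a number of steps that depends on neither $q$ nor $t$, as long as $t=0$ or $|t|\ge t_0$.

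Since $D$ is complex, it contains all but finitely many points of $\G o$. The Dirichlet series of the counting problem is therefore given exactly by values of the resolvent of $L_s$, and no comparison with a boundary count is needed.

The closest precedent for the argument at $t\neq0$ is the fractal uncertainty principle of Dyatlov and Jin \cite{DJ}. They replace Dolgopyat operators by the same variance identity, applied to $L^2$ averages of local $C^1$ norms in an induction over two trees of intervals. Here the identity is applied to a fixed power of the transfer operator at a single scale. Averaged oscillation seminorms go back to Keller \cite{KEL}, and we combine two inequalities into one contracted seminorm in the manner of Hairer and Mattingly \cite{HM}. Oh and Winter \cite{OW} observed that a locally constant unitary twist does not disturb the cancellation. The plan of treating all $t\ne0$ without expansion is found in \cite{SOA}, and the use of quotients of words of length two comes from the appendix of \cite{MOW}. Expressing Dirichlet series through resolvents is a familiar device; see for instance \cite{BALVAL}.

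\section{Dynamics and thermodynamics near the boundary}\label{sec:dynamics}

Implied constants may depend on $\G$ and its generators. They never depend on $q$, on $t$, or on the words under consideration. We write $B(x,r)$ for an open disc in $\C$ and $|\cdot|$ for the norm of $\ell^2(\G_q)$.

\subsection{The dynamical system}
We attach to each $a\in S$ a closed disc $D_a$ centered on $\R$.

\medskip\noindent{\bf I: Schottky semigroups.}
Let $D_{g_j}$ and $D_{g_j^{-1}}$ have diameters $I_j$ and $J_j$. Each $a\in\{g_j^{\pm1}\}$ maps the complement of $D_{a^{-1}}$ in the Riemann sphere onto the interior of $D_a$.

\medskip\noindent{\bf II: Continued fractions semigroups.}
Let $A=\max\A$ and let $E$ be the closed disc with diameter $[\frac1{A+2},1]$. As $M_jz=1/(z+j)$, the discs $M_jE$, $j\in\A$, are disjoint and lie in the interior of $E$. Put $D_a=aE$ for $a\in S$.

\medskip\noindent{\bf Set-up.}
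In both cases let $D$ be the disjoint union of the $D_a$, $a\in S$. A \emph{word} is a reduced word in the letters $S$, and $|w|$ is its length. By ping-pong, words correspond bijectively to elements of $\G\cup\{e\}$. For $z\in D_b$ we write $w\to z$ if $wb$ is reduced. In that case, if $w$ begins with the letter $a$, then $wD_b$ lies in the interior of $D_a$. Either $S$ contains no pair of inverses or $\#S\ge3$, so
\begin{equation}\label{eq:letters}
\#\{a\in S:a\to x\}\ge2,\qquad\{a\in S:a\to x,\ a\to y\}\ne\emptyset\qquad(x,y\in D).
\end{equation}
Let $\beta_w=w^{-1}\infty$ be the pole of a nonempty word $w$. Then $|w'(z)|$ is a constant multiple of $|z-\beta_w|^{-2}$.

\begin{lem}\label{lem:geometry}
There are $\theta\in(0,1)$ and $l_0\in\nat$ such that:
\begin{enumerate}
\item $|z-\beta_w|\asymp1$ if $w$ is nonempty and $w\to z$;
\item $|\beta_v-\beta_w|\asymp1$ if $|v|,|w|\ge2$ and the last letters of $v$ and $w$ differ;
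\item $|w'(z)|\ll\theta^{|w|}$ if $w\to z$;
\item $wo\in D_a$ if $|w|\ge l_0$ and $w$ begins with $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b$ be the last letter of $w$. In case I we have $\beta_w\in D_{b^{-1}}$, which gives (1) and (2). In case II we have $-1/\beta_w=w^{\top}(0)$, where $\top$ denotes transpose. Each $M_j$ is symmetric and maps $[0,1]$ into $[\frac1{A+1},1]\subset E$. Hence $\beta_w\in[-A-1,-1]$, and $-1/\beta_w\in D_{b^{\top}}$ if $|w|\ge2$. Again (1) and (2) follow.

If $ab$ is reduced, then $a$ maps $D_b$ into a compact subset of the interior of $D_a$. By the Schwarz--Pick lemma it contracts the hyperbolic metrics of these discs by a fixed factor $\theta<1$. This gives (3) at the centers of the discs, and (1) extends it to all $z$.

For (4) in case I, write $w=au$. If $wo\notin D_a$, then $o\in u^{-1}D_{a^{-1}}$. By (3) for the full Schottky group, this is a disc of radius $O(\theta^{|w|})$ centered on $\R$, so $|w|$ is bounded. In case II, $M_{j'}o$ lies in the closed disc with diameter $[0,1]$, which $M_j$ maps into $E$. So $l_0=2$ works.
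\end{proof}

By (1), $\log|w'|$ is $O(1)$-Lipschitz on each disc where $w$ is available. Moreover, if $w\to y$ and $w\to z$, possibly in different discs, then
\begin{equation}\label{eq:distortion}
|w'(y)|\asymp|w'(z)|,\qquad|wy-wz|=|w'(y)w'(z)|^{1/2}|y-z|\ll\theta^{|w|}|y-z|.
\end{equation}
By (3) and (4), $K=\bigcap_n\{wz:|w|=n,\ w\to z\}$. This set lies in the interior of $D$ and meets each $D_a$, $a\in S$, in $\{ax:x\in K,\ a\to x\}$.

\subsection{Thermodynamics}
The set $K$ is a conformal expanding repeller for the map equal to $a^{-1}$ on $D_a$, and it is topologically mixing by \eqref{eq:letters}. The following classical theorem therefore applies; see \cite{BOW} and \cite[Chapter 9]{PU}.

\begin{thm}\label{thm:bowen}
We have $\delta>0$, and the restriction $\nu$ of $\delta$-dimensional Hausdorff measure to $K$ satisfies $\nu(B(x,r))\asymp r^\delta$ for $x\in K$ and $0<r\le1$.
\end{thm}

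\begin{lem}
There is a Lipschitz function $h>0$ on $D$ with $\int h\,d\nu=1$ and $h(z)=\sum_{a\to z}|a'(z)|^\delta h(az)$.
\end{lem}

\begin{proof}
Let $f_n(z)=\sum_{|w|=n,\,w\to z}|w'(z)|^\delta$. Change of variables gives $\int f_n\,d\nu=\nu(K)$. Each disc has positive measure, and $\log f_n$ is $O(1)$-Lipschitz on it. So the $f_n$ are uniformly bounded and uniformly Lipschitz. A subsequence of their Ces\`aro means converges uniformly to a Lipschitz solution $h\ge0$ with $\int h\,d\nu>0$. If $h(z)=0$, then $h(wz)=0$ for all $w\to z$. By \eqref{eq:letters} these points accumulate on all of $K$, a contradiction. It remains to rescale $h$.
\end{proof}

Put $d\mu=h\,d\nu$, and for $w\to z$ put
$$p_w(z)=|w'(z)|^\delta\,\frac{h(wz)}{h(z)}.$$
The function $\log p_w$ is $O(1)$-Lipschitz on each disc. Wherever the terms are defined,
\begin{equation}\label{eq:weights}
\sum_{|w|=n,\,w\to z}p_w(z)=1,\qquad p_{wu}(z)=p_w(uz)\,p_u(z),\qquad p_w(y)\asymp p_w(z).
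\end{equation}
In particular, the words of a given length that end in a given letter $a\to z$ have total weight $p_a(z)\gg1$. The operator $Pf(z)=\sum_{a\to z}p_a(z)f(az)$ satisfies $P1=1$ and $\int Pf\,d\mu=\int f\,d\mu$. By Jensen's inequality it has norm one on $L^2(\mu)$.

We let the operators \eqref{eq:L} act on Lipschitz functions with the norm
$$\|F\|_{\Lip}=\sup_D|F|+\max_{a\in S}\Lip(F|_{D_a}).$$
Their powers are given by
\begin{equation}\label{eq:Ln}
L_s^nF(z)=\sum_{|w|=n,\,w\to z}p_w(z)\,|w'(z)|^{s-\delta}\,\pi(w)^{-1}F(wz).
\end{equation}
The projection $\Pi$ has rank one and norm one, and $L_\delta\Pi=\Pi L_\delta=\Pi$.

\section{Counting}\label{sec:counting}

In this section we assume Theorem \ref{thm:transfer} and prove the following. Put $d\nu_*=(1+x^2)^{-\delta}d\nu$. A star on a sum restricts it to words $\g$ for which $\g\g_0$ is reduced.

\begin{thm}[Main Theorem, with weights]\label{thm:refined}
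There are $Q_0\in\nat$, $\e>0$ and constants $c(\g_0)>0$, $\g_0\in\G\cup\{e\}$, with the following property. Let $U$ be a neighborhood of $K$ in $\HH\cup\R$, and let $G:\HH\cup\R\to\R$ be bounded, and Lipschitz on $U$. Then for $(q,Q_0)=1$, $\xi\in\G_q$ and $R\ge1$,
$$\sum^*_{\substack{\|\g\g_0\|\le R\|\g_0\|\\ \g\equiv\xi\bmod q}}G(\g\g_0o)=c(\g_0)\frac{R^{2\delta}}{\#\G_q}\int G\,d\nu_*+O\Big(\big(\|G\|_\infty+\Lip(G|_U)\big)R^{2\delta-\e}\Big).$$
The implied constant depends only on $\G$ and $U$. The same holds with strict inequality in the sum.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:cf} are the case $G=1$, $\g_0=e$, $\xi=e$. The refined statement \cite[Theorem 11]{MOW} is also included. Indeed, a function that is locally constant on a given neighborhood of $K$ is $O(\|G\|_\infty)$-Lipschitz on a smaller one.

\subsection{The resolvent}
Put $\chi=-\int\sum_{a\to x}p_a(x)\log|a'(x)|\,d\mu(x)$. The chain rule and the invariance of $\mu$ give $n\chi=-\int\sum_{|w|=n}p_w\log|w'|\,d\mu$. So $\chi>0$ by Lemma \ref{lem:geometry}(3).

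\begin{lem}\label{lem:resolvent}
There is $\e\in(0,\delta/2]$ such that, for $(q,Q_0)=1$, the operator $(s-\delta)(1-L_s)^{-1}$ is holomorphic and of norm $O(|s|^3)$ in the strip $|\sigma-\delta|\le\e$. Its value at $s=\delta$ is $\Pi/\chi$.
\end{lem}

\begin{proof}
The family $L_s$ is entire, and bounded on compact sets uniformly in $q$. Since $(L_\delta-\Pi)^m=L_\delta^m-\Pi$ for $m\ge1$, Theorem \ref{thm:transfer}(2) shows that $1-L_\delta+\Pi$ has a uniformly bounded inverse. Hence $\RR_s=(1-L_s+\Pi)^{-1}$ is holomorphic and uniformly bounded on a fixed disc about $\delta$. Define the scalar $f(s)$ by $\Pi\RR_s\Pi=f(s)\Pi$. Multiplying out shows that
$$(1-L_s)^{-1}=\RR_s+\frac{\RR_s\Pi\RR_s}{1-f(s)}\qquad\text{if }f(s)\ne1.$$
We have $\RR_\delta\Pi=\Pi\RR_\delta=\Pi$ and $\partial_s\RR_s=\RR_s(\partial_sL_s)\RR_s$. Thus $f(\delta)=1$ and $f'(\delta)=-\chi$, so $1-f(s)=\chi(s-\delta)+O(|s-\delta|^2)$. This proves the claim on a disc $|s-\delta|\le2t_0$, with $t_0$ independent of $q$. Take $\e\le t_0$ small enough. In the rest of the strip $|t|\ge t_0$, and we sum the Neumann series using Theorem \ref{thm:transfer}(1).
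\end{proof}

\subsection{From the resolvent to the lattice point count}
Every $g\in\SL_2(\R)$ satisfies $\|g\|^2=(1+|go|^2)/|g'(o)|$. Therefore
\begin{equation}\label{eq:norm}
\frac{\|wg\|^2}{\|g\|^2}=\lambda_w(go),\qquad\text{where }\ \lambda_w(z)=\frac{1+|wz|^2}{(1+|z|^2)\,|w'(z)|}.
\end{equation}
Put $c_0(z)=h(z)(1+|z|^2)^\delta/(\delta\chi)$, and let $\e$ be as in Lemma \ref{lem:resolvent}.

\begin{prop}\label{prop:count}
Let $(q,Q_0)=1$, $\xi\in\G_q$, $z\in D$ and $X>0$. For Lipschitz $G:D\to\R$,
$$\sum_{\substack{w\to z,\ w\equiv\xi\\ \lambda_w(z)\le X}}G(wz)=c_0(z)\frac{X^\delta}{\#\G_q}\int G\,d\nu_*+O\big(\|G\|_{\Lip}(1+X)^{\delta-\e/5}\big).$$
The same holds with strict inequality in the sum.
\end{prop}

\begin{proof}
We may assume that $G\ge0$ and $\|G\|_{\Lip}\le1$, and then by monotonicity that $X\ge1$. Let $\mathbf 1_\xi\in\ell^2(\G_q)$ be the indicator function of $\xi$, and put
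$$F_s(y)=\frac{G(y)}{h(y)(1+|y|^2)^s}\,\mathbf 1_\xi.$$
In the strip $|\sigma-\delta|\le\e$ we have $\|F_s\|_{\Lip}\ll|s|$. For $\sigma>\delta$, sum \eqref{eq:Ln} over $n$. The sum converges absolutely by Lemma \ref{lem:geometry}(3), and gives
$$\zeta(s):=\sum_{w\to z,\ w\equiv\xi}\frac{G(wz)}{\lambda_w(z)^s}=h(z)(1+|z|^2)^s\big\langle[(1-L_s)^{-1}F_s](z),\mathbf 1_e\big\rangle.$$
By Lemma \ref{lem:resolvent}, $(s-\delta)\zeta(s)$ extends holomorphically to the strip, where it is $O(|s|^4)$. Its value at $\delta$ is $\delta c_1$, where $c_1=c_0(z)\int G\,d\nu_*/\#\G_q\ll1$.

For $0<\eta\le1$ choose a smooth $\psi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[1+\eta,\infty)$, with $\psi^{(5)}\ll\eta^{-5}$. Its Mellin transform satisfies $\tilde\psi(\delta)=1/\delta+O(\eta)$. Five integrations by parts give $\tilde\psi(s)\ll\eta^{-4}|s|^{-5}$ in the strip. We apply Mellin inversion and move the contour to $\sigma=\delta-\e$:
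$$\sum_{w\to z,\ w\equiv\xi}G(wz)\,\psi\Big(\frac{\lambda_w(z)}Y\Big)=\frac1{2\pi i}\int_{\sigma=\delta+\e}\zeta(s)\tilde\psi(s)Y^s\,ds=c_1Y^\delta+O\big(\eta Y^\delta+\eta^{-4}Y^{\delta-\e}\big).$$
The required sum, with either inequality, lies between the values of this expression at $Y=X/(1+\eta)$ and $Y=X$. Take $\eta=X^{-\e/5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refined}]
Choose $l\ge l_0$ so that $wo\in U$ whenever $|w|\ge l$. The words with $|\g|<l$ contribute $O(\|G\|_\infty)$. For the others only $G|_U$ matters, and we extend it to $\C$ without increasing its supremum norm or Lipschitz constant.

Write these other words as $\g=wu$, where $|u|=l$ and $u\g_0$ is reduced, and put $z_u=u\g_0o$. By Lemma \ref{lem:geometry}(4), $z_u\in D$, and $wu$ is reduced exactly when $w\to z_u$. By \eqref{eq:norm} the remaining conditions on $w$ are
$$w\equiv\xi u^{-1}\bmod q,\qquad\lambda_w(z_u)\le X_u:=R^2\|\g_0\|^2/\|u\g_0\|^2.$$
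Here $X_u\asymp R^2$ uniformly in $\g_0$. Applying Proposition \ref{prop:count} for each of the finitely many $u$ proves the theorem, with $2\e/5$ in place of $\e$ and with
$$c(\g_0)=\sum^*_{|u|=l}c_0(z_u)\big(\|\g_0\|/\|u\g_0\|\big)^{2\delta}>0.$$
The case $G=1$, $q=1$, $R\to\infty$ shows that this constant does not depend on $l$.
\end{proof}

\section{Bounds for transfer operators: nonzero imaginary part}\label{sec:nonzero}

We first reduce both parts of Theorem \ref{thm:transfer} to a single inequality, \eqref{eq:key} below. We then prove it for $t\ne0$.

\subsection{A seminorm adapted to the frequency}
Let $r_0\in(0,1]$ be a constant such that $B(x,r_0)\subset D$ for all $x\in K$. One more smallness condition, depending only on $\G$, is imposed after \eqref{eq:phase}. By \eqref{eq:distortion} there is $n_0\ge3$ such that
\begin{equation}\label{eq:n0}
|wy-wz|\le|y-z|\quad\text{and}\quad|wy-wz|<r_0\qquad\text{if }|w|\ge n_0-2,\ w\to y,\ w\to z.
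\end{equation}
From now on $n\ge n_0$, and implied constants do not depend on $n$ unless this is indicated.

Given $t\in\R$, put $r=r_0/(1+|t|)$. For Lipschitz $F:D\to\ell^2(\G_q)$ and $x\in K$ define
$$\omega_F(x)=r\,\Lip(F|_{B(x,r)}),\qquad[F]=\|\omega_F\|_2,$$
where $\|\cdot\|_2$ is the norm in $L^2(\mu)$. The function $\omega_F$ is lower semicontinuous, hence measurable. If $|w|=n$ and $w\to x$, then $wB(x,r)\subset B(wx,r)$ by \eqref{eq:n0}, and \eqref{eq:distortion} gives
\begin{equation}\label{eq:flat}
r\,\Lip(F\circ w|_{B(x,r)})\ll\theta^n\omega_F(wx).
\end{equation}

\begin{lem}[Lasota--Yorke inequality]\label{lem:LY}
Let $\mathcal MF(z)=\sum_{|w|=n,\,w\to z}p_w(z)\alpha_w(z)\pi(w)^{-1}F(wz)$, where the scalar functions $\alpha_w$ satisfy $|\alpha_w|\le1$ and $r\,\Lip(\alpha_w)\le1$ on each disc. Then
$$\|\mathcal MF\|_2\le\|F\|_2,\qquad[\mathcal MF]\ll\|F\|_2+\theta^n[F].$$
\end{lem}

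\begin{proof}
Let $x\in K$. On $B(x,r)$, both $|p_w\alpha_w|$ and $r\,\Lip(p_w\alpha_w)$ are $O(p_w(x))$. By \eqref{eq:flat}, $|F\circ w|\le|F(wx)|+O(\theta^n\omega_F(wx))$ there. The product rule and \eqref{eq:flat} give $\omega_{\mathcal MF}\ll P^n(|F|+\theta^n\omega_F)$ on $K$. Also $|\mathcal MF|\le P^n|F|$. Now take $L^2$ norms.
\end{proof}

\subsection{Variance and contraction}
For $|w|=n$ and $w\to x$ put
$$Z_w(x)=|w'(x)|^{it}\pi(w)^{-1}F(wx),\qquad H(x)=L_{\delta+it}^nF(x)=\sum_wp_w(x)Z_w(x),$$
and for $x\in K$ define
$$W(x)=\sum_wp_w(x)\Big(|Z_w(x)-H(x)|^2+\theta^{2n}\omega_F(wx)^2\Big).$$
Since $|Z_w(x)|=|F(wx)|$, the formula for a variance reads $\sum_wp_w|Z_w-H|^2=P^n(|F|^2)-|H|^2$. Integrating,
\begin{equation}\label{eq:variance}
\int W\,d\mu=\|F\|_2^2-\|H\|_2^2+\theta^{2n}[F]^2.
\end{equation}
The inequality we need is
\begin{equation}\label{eq:key}
\|H\|_2^2\le C_0\int W\,d\mu\qquad\text{for all }n\ge n_0.
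\end{equation}

\begin{prop}\label{prop:criterion}
Given $C_0\ge1$, there are $\e>0$, $\rho<1$ and $C$, depending only on $C_0$ and $\G$, with the following property. Let $s=\sigma+it$ with $|\sigma-\delta|\le\e$. Let $\mathcal F$ be an $L_s$-invariant space of Lipschitz functions, each of which satisfies \eqref{eq:key} at the frequency $t$. Then
$$\|L_s^mF\|_{\Lip}\le C|s|^2\rho^m\|F\|_{\Lip}\qquad(F\in\mathcal F,\ m\ge0).$$
\end{prop}

\begin{proof}
We take $\e\le\delta/2$, so that $|s|\asymp1/r$. Put $\kappa=1/(2+2C_0)$. By \eqref{eq:variance} and \eqref{eq:key}, and by Lemma \ref{lem:LY} with $\alpha_w$ a fixed multiple of $|w'|^{it}$,
\begin{align*}
\|H\|_2^2&\le(1-2\kappa)\|F\|_2^2+\theta^{2n}[F]^2,\\
[H]^2&\le C_1\big(\|F\|_2^2+\theta^{2n}[F]^2\big).
\end{align*}
Neither $\kappa$ nor $C_1$ depends on $n$. Fix $n\ge n_0$ with $2\theta^{2n}\le(1-\kappa)\kappa/C_1$, and define a seminorm by
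$$N(F)^2=\|F\|_2^2+\frac\kappa{C_1}[F]^2.$$
Then
$$N(H)^2\le(1-\kappa)\|F\|_2^2+2\theta^{2n}[F]^2\le(1-\kappa)N(F)^2.$$
The operator $L_s^n-L_{\delta+it}^n$ has the form in Lemma \ref{lem:LY}, with $\alpha_w=|w'|^{it}(|w'|^{\sigma-\delta}-1)$. Here $|\alpha_w|$ and $r\,\Lip(\alpha_w)$ are $O_n(\e)$, so $N(L_s^nF-H)\ll_n\e N(F)$. Hence, for all small enough $\e$,
$$N(L_s^nF)\le\rho_1N(F)\qquad(F\in\mathcal F),\qquad\rho_1=1-\kappa/4.$$

It remains to pass from $N$ to the Lipschitz norm. If $x,y\in K$ and $|x-y|<r$, then $|F(y)|\le|F(x)|+\omega_F(x)$. Averaging the square over $x\in B(y,r)$ gives $\sup_K|F|\ll r^{-\delta/2}N(F)\ll|s|N(F)$. Also $N(F)\ll\|F\|_{\Lip}$. Therefore
\begin{equation}\label{eq:supK}
\sup_K|L_s^{jn}F|\ll|s|\rho_1^j\|F\|_{\Lip}\qquad(F\in\mathcal F,\ j\ge0).
\end{equation}
Next let $F$ be any Lipschitz function, and let $x\in K\cap D_b$, $|w|=l$ and $w\to x$. On $D_b$, the function $F\circ w$ has Lipschitz norm at most $|F(wx)|+O(\theta^l\|F\|_{\Lip})$. The function $p_w|w'|^{s-\delta}$ has Lipschitz norm $O(|s|e^{C_2\e l}p_w(x))$ there, where $C_2=\max_{a\to z}\big|\log|a'(z)|\big|$. Summing over $w$,
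\begin{equation}\label{eq:crude}
\|L_s^lF\|_{\Lip}\ll|s|e^{C_2\e l}\Big(\sup_K|F|+\theta^l\|F\|_{\Lip}\Big)\qquad(l\ge0).
\end{equation}
Write $m=l+jn$ with $j=\lfloor m/(2n)\rfloor$, and apply \eqref{eq:crude} to $L_s^{jn}F$. We bound the first term by \eqref{eq:supK} and the second by \eqref{eq:crude} again. This gives
$$\|L_s^mF\|_{\Lip}\ll|s|^2e^{C_2\e m}\big(\rho_1^{m/(2n)}+\theta^{m/2}\big)\|F\|_{\Lip}\qquad(F\in\mathcal F).$$
The proposition follows after decreasing $\e$.
\end{proof}

\subsection{Cancellation, and the proof of Part (1) of Theorem \ref{thm:transfer}}

\begin{lem}\label{lem:cancel}
For all $q$, $t$, $F$ and $n\ge n_0$ we have $(tr)^2\|H\|_2^2\ll\int W\,d\mu$.
\end{lem}

\begin{proof}
Let $x,y\in K$ with $|x-y|<r$. They lie in one disc, so the same words are available at both. Put $\Phi_w=t\log|w'(y)/w'(x)|$. By \eqref{eq:flat}, $Z_w(y)=e^{i\Phi_w}Z_w(x)+O(\theta^n\omega_F(wx))$. Hence
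$$|H(y)-e^{i\Phi_w}H(x)|\le|Z_w(y)-H(y)|+|Z_w(x)-H(x)|+O(\theta^n\omega_F(wx)).$$
Since $p_w(x)\asymp p_w(y)$, it follows that $\sum_wp_w(x)|H(y)-e^{i\Phi_w}H(x)|^2\ll W(x)+W(y)$. Comparing two words eliminates $H(y)$:
\begin{equation}\label{eq:twowords}
|H(x)|^2\sum_{v,w}p_v(x)p_w(x)\,|e^{i\Phi_v}-e^{i\Phi_w}|^2\ll W(x)+W(y).
\end{equation}
If $v$ and $w$ have different last letters, then by Lemma \ref{lem:geometry}(1) and (2)
\begin{equation}\label{eq:phase}
|\Phi_v-\Phi_w|=2|t|\,\bigg|\int_x^y\frac{\beta_v-\beta_w}{(\tau-\beta_v)(\tau-\beta_w)}\,d\tau\bigg|\asymp|t|\,|x-y|,
\end{equation}
as the integrand is real and of constant sign. The constants here do not depend on $r_0$, and $|t||x-y|\le r_0$. We require $r_0$ to be so small that $|\Phi_v-\Phi_w|\le1$. Then $|e^{i\Phi_v}-e^{i\Phi_w}|\gg|t||x-y|$. By \eqref{eq:letters} and \eqref{eq:weights}, such pairs $(v,w)$ have total weight $\gg1$. So \eqref{eq:twowords} gives
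$$t^2|x-y|^2|H(x)|^2\ll W(x)+W(y).$$
Integrate this over $\{|x-y|<r\}$ against $\mu\times\mu$. By Theorem \ref{thm:bowen}, the right side gives $O(r^\delta\int W\,d\mu)$. The same theorem gives $\mu(B(x,r)\setminus B(x,cr))\gg r^\delta$ for a small constant $c>0$. So the integral of the left side is $\gg t^2r^{2+\delta}\|H\|_2^2$.
\end{proof}

If $|t|\ge t_0$, then $|t|r\ge r_0t_0/(1+t_0)$. Thus \eqref{eq:key} holds for all Lipschitz $F$, with $C_0$ depending only on $t_0$ and $\G$. Proposition \ref{prop:criterion} now gives Part (1) of Theorem \ref{thm:transfer}.\qed

\section{Bounds for transfer operators: zero imaginary part}\label{sec:zero}

\subsection{Expansion}
The next result is \cite[Theorem 1]{BV} for $\SL_2$, with expansion written in its equivalent spectral form \cite[Theorem 2.4]{HLW}.

\begin{thm}[Bourgain--Varj\'u]\label{thm:BV}
Let $\Sigma\subset\SL_2(\Z)$ be a finite symmetric set generating a Zariski dense subgroup of $\SL_2$. There are $Q_0\in\nat$ and $C$ such that
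$$|\vp|^2\le C\sum_{g\in\Sigma}|\pi(g)\vp-\vp|^2$$
whenever $(q,Q_0)=1$ and $\vp\in\ell^2(\G_q)$ is orthogonal to the constants.
\end{thm}

We apply it to $\Sigma=\{u^{-1}v:u,v\text{ words of length }2\}$, and this defines $Q_0$. We must check Zariski density.

In case I, $\Sigma$ contains $g=g_1^{-1}g_2$ and $g_1^{-1}gg_1=g_1^{-2}g_2g_1$. As $g_1,g$ is a basis of the free group $\langle g_1,g_2\rangle$, these two elements generate a free group of rank two. It is Zariski dense because proper algebraic subgroups of $\SL_2$ are virtually solvable.

In case II, take $j\ne j'$ in $\A$. With $u=M_j^4$ we see that $\Sigma$ contains
$$g=M_j^{-1}M_{j'}=\begin{pmatrix}1&j'-j\\0&1\end{pmatrix}\qquad\text{and}\qquad M_j^{-1}gM_j.$$
These are nontrivial unipotents with fixed points $\infty$ and $-j$. The Zariski closure therefore contains two distinct one-parameter unipotent subgroups, and these generate $\SL_2$.

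\subsection{Proof of Part (2) of Theorem \ref{thm:transfer}}
We keep the notation of Section \ref{sec:nonzero}, now with $t=0$ and $r=r_0$.

\begin{lem}\label{lem:zero}
If $(q,Q_0)=1$ and $\Pi F=0$, then $\|H\|_2^2\ll\int W\,d\mu$ for all $n\ge n_0$.
\end{lem}

\begin{proof}
Let $u,v$ be words of the same length $l\in\{0,2\}$, and let $x,y\in K$ with $u\to x$ and $v\to y$. By \eqref{eq:letters} there is a letter $a$ with $a\to ux$ and $a\to vy$. Let $w$ be a word of length $n-l$ ending in $a$. By \eqref{eq:distortion} and \eqref{eq:n0},
$$|\pi(u)Z_{wu}(x)-\pi(v)Z_{wv}(y)|=|F(wux)-F(wvy)|\ll\theta^n\omega_F(wux).$$
Hence
$$|\pi(u)H(x)-\pi(v)H(y)|\le|Z_{wu}(x)-H(x)|+|Z_{wv}(y)-H(y)|+O(\theta^n\omega_F(wux)).$$
By \eqref{eq:weights}, $p_{wu}(x)\asymp p_{wv}(y)$ and $\sum_wp_{wu}(x)=p_{au}(x)\gg1$. Squaring and summing over $w$ with these weights gives
\begin{equation}\label{eq:invariant}
|\pi(u)H(x)-\pi(v)H(y)|^2\ll W(x)+W(y).
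\end{equation}

Put $\vp=\int H\,d\mu$. The case $l=0$ gives
\begin{equation}\label{eq:constant}
\|H-\vp\|_2^2=\frac12\iint|H(x)-H(y)|^2\,d\mu(x)\,d\mu(y)\ll\int W\,d\mu.
\end{equation}
For $l=2$, integrate \eqref{eq:invariant} over $\{(x,y):u\to x,\ v\to y\}$, which has measure $\gg1$. Using \eqref{eq:constant} to replace $H$ by $\vp$, we obtain
$$|\pi(u^{-1}v)\vp-\vp|^2=|\pi(v)\vp-\pi(u)\vp|^2\ll\int W\,d\mu.$$
Since $\Pi H=\Pi F=0$, the vector $\vp$ is orthogonal to the constants. Theorem \ref{thm:BV} gives $|\vp|^2\ll\int W\,d\mu$, and with \eqref{eq:constant} this proves the lemma.
\end{proof}

Thus \eqref{eq:key} holds on the $L_\delta$-invariant space $\ker\Pi$, with $C_0$ independent of $q$. Apply Proposition \ref{prop:criterion} with $s=\delta$ and $\mathcal F=\ker\Pi$. As $L_\delta^m-\Pi=L_\delta^m(1-\Pi)$, we obtain Part (2) of Theorem \ref{thm:transfer}. This completes the proofs of Theorems \ref{thm:main}, \ref{thm:cf} and \ref{thm:refined}.\qed

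\end{document}
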